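\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Optimal absorbing walls are fractal]{Optimal absorbing H\"older walls are fractal: Exact dimensions and the absence of Lipschitz minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the energy of a generalized Robin problem plus the cost of the wall material. The wall ranges over the graphs of $\alpha$-H\"older functions with a fixed constant, $0<\alpha<1$, and the absorber over measures of bounded mass. We prove that the optimization itself creates fractals. In the plane, if only the front face of the wall may absorb, every optimal wall has Minkowski dimension $(3-\alpha)/2$, and the absorber lives on a Cantor set of Hausdorff dimension $(1+\alpha)/2$. For the corresponding contact problem in any dimension $n\geq2$ the two dimensions are $n-1\pm(1-\alpha)/2$. If the whole wall may absorb, optimal walls are nowhere Lipschitz, and in the plane all their arcs have infinite length.
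\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is concerned with the question whether optimal shapes for elliptic boundary value problems can be fractal. Physical studies suggest that irregular walls are efficient absorbers, \cite{FAFS07}, and classes of Lipschitz walls may be too small to contain an optimal one, \cite{MNORP21}. This led Hinz, Rozanova-Pierrat and Teplyaev to an existence theory in classes of uniform domains whose boundaries may be fractal and whose Robin conditions are encoded by measures, \cite{HRPT21a,HRPT21b}, see also \cite{CRP23}. They point out that an optimal boundary could have any dimension in $[n-1,n)$, \cite[Remark 8.1]{HRPT21b}. Compactness arguments cannot tell whether a fractal is ever preferred when smooth competitors are available, nor which dimension is selected.

We answer both questions for periodic walls given by graphs of functions with a fixed H\"older exponent $\alpha\in(0,1)$ and constant. This is the graph version of the classical uniform cusp condition, \cite{DZ11}. The class contains smooth walls as well as walls of Minkowski dimension $n-\alpha$. We use the Robin energy of \cite{HRPT21b}, treat the boundary measure as a design variable, as is done there, and add the cost of the wall material.

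We prove \emph{three main results}. The \emph{first}, Theorem \ref{T:A}, concerns a planar wall whose front face carries the absorber and into which reflecting grooves may be cut. It states that \emph{every optimal domain has a fractal boundary, of Minkowski dimension exactly $(3-\alpha)/2$}, and that the optimal measure is supported on a Cantor set of Hausdorff dimension $(1+\alpha)/2$. The \emph{second}, Theorem \ref{T:B}, concerns a rough body in contact with a flat conductor, in any dimension $n\geq 2$. For every minimizer the surface of the body and the contact set have the Minkowski dimensions
\[
n-1+\frac{1-\alpha}{2}\qquad\text{and}\qquad n-1-\frac{1-\alpha}{2},
\]
and the latter is also the Hausdorff dimension of the contact set. The first number is the midpoint between the dimensions of the smoothest and the roughest admissible walls, so it is selected by the optimization. Neither number depends on the source, the amount of absorber or the price of the material. In the \emph{third} result, Theorem \ref{T:C}, the absorber may be placed anywhere on the wall, as in \cite[Theorem 8.2]{HRPT21b}. Then \emph{no open piece of an optimal wall is a Lipschitz graph over the base}, and for $n=2$ no arc of it is rectifiable. Remark \ref{R:scope} lists what we do not prove.

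The closest earlier results known to us come from branched transport. Pegon, Santambrogio and Xia \cite{PSX19} bounded the Minkowski dimension of an optimal boundary from above and conjectured equality. De Philippis, Goldman and Ruffini \cite{DGR23} obtained upper and lower dimension bounds for an optimal measure in a model with an $H^{-1/2}$-term. Their idea of comparing that measure with a mollified one appears here in Lemma \ref{L:pair}. Optimal observation sets of Cantor type were obtained in \cite{PTZ15} for specially constructed data, whereas our results hold for all admissible data. The general scheme of enlarging and reducing a zero set goes back to \cite{AC81}, see \cite{CRS10} for zero sets in a hyperplane. In those problems it leads to regular free boundaries.

Section \ref{S:setup} introduces the problems and eliminates the measure. Section \ref{S:tools} provides a comparison estimate and a criterion for the dimensions. The three main results are proved in Sections \ref{S:A}, \ref{S:B} and \ref{S:C}.

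\section{Admissible walls and generalized Robin problems}\label{S:setup}

Let $n\geq2$, $m=n-1$ and $\T=\mathbb{R}^m/\mathbb{Z}^m$, with flat distance $|x-y|$ and open balls $B(x,r)$. Points of $\T\times\mathbb{R}$ are written $X=(x,z)$, balls there are written $\mathbb{B}(X,r)$, and we identify $\T$ with $\T\times\{0\}$. We fix $0<\alpha<1$ and $L,M,\Lambda>0$, and we set
\[
\gamma:=\frac{1+\alpha}{2},\qquad d:=m-1+\gamma,\qquad H:=Lm^{\alpha/2},\qquad D_0:=\T\times(0,1).
\]
We also fix a source $f\in L^2(D_0)$ with $f\geq 0$, $\int f=1$ and $f=0$ for $z<1/2$.

Let $\mathcal{H}$ be the set of all $h:\T\to[0,H]$ with $|h(x)-h(y)|\leq L|x-y|^\alpha$. Each $h\in\mathcal{H}$ defines a domain and a \emph{wall},
\[
\Omega_h:=\{-h(x)<z<1\}\supset D_0,\qquad W_h:=\{z=-h(x)\}.
\]
For $\Omega=\Omega_h$ let $\D(\Omega):=W^{1,2}(\Omega)\cap C(\overline\Omega)$. Given a finite Borel measure $\mu$ on $W_h$, we set
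\begin{equation}\label{E:J}
J(\Omega,\mu):=\sup_{v\in\D(\Omega)}\Big\{2\int fv-\int_\Omega|\nabla v|^2-\int v^2\,d\mu\Big\}.
\end{equation}
This is the variational expression for the energy of the solution to $-\Delta u=f$ with the generalized Robin condition $\partial u/\partial n+u\mu=0$, which is a Neumann condition off $\supp\mu$.

\begin{definition}
We consider the minimization of
\begin{equation}\label{E:cost}
J(\Omega,\mu)-\Lambda\int_\T h\,dx
\end{equation}
over all $h\in\mathcal{H}$ and all Borel measures $\mu$ with $\supp\mu\subset\Gamma$ and $\mu(\Gamma)\leq M$, in three cases:
\begin{enumerate}
\item[(A)] the grooved wall, $\Omega=\Omega_h$ and $\Gamma=\{h=0\}$;
\item[(B)] the contact problem, $\Omega=D_0$ and $\Gamma=\{h=0\}$;
\item[(C)] the fully absorbing wall, $\Omega=\Omega_h$ and $\Gamma=W_h$.
\end{enumerate}
\end{definition}

Up to an additive constant, the second term in \eqref{E:cost} is $\Lambda$ times the volume of the solid $\{-H<z<-h(x)\}$. In (B) the space between the solid and $D_0$ is insulating.

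\begin{proposition}\label{P:exist}
Each of the problems (A), (B) and (C) has a minimizer, and the minimum is finite.
\end{proposition}

\begin{proof}
The pair $h=0$, $\mu=M\,dx$ has finite energy. The admissible pairs form a compact set for the uniform convergence of $h$ and the weak convergence of $\mu$. Reflecting at $z=1$, translating vertically and mollifying, we can approximate any $v\in\D(\Omega)$, uniformly and in $W^{1,2}(\Omega)$, by elements of $C^1(\T\times\mathbb{R})$. Hence \eqref{E:J} is a supremum of continuous functions of $(h,\mu)$, and so it is lower semicontinuous.
\end{proof}

For $\Omega=\Omega_h$ and closed $\Gamma\subset W_h$ let $\D_\Gamma(\Omega):=\{v\in\D(\Omega):v|_\Gamma=0\}$, let $V(\Omega,\Gamma)$ be its closure in $W^{1,2}(\Omega)$, and let
\[
R(\Omega,\Gamma):=\sup_{v\in V(\Omega,\Gamma)}\Big\{2\int fv-\int_\Omega|\nabla v|^2\Big\}.
\]
The next lemma identifies the best measure on $\Gamma$. A similar observation for eigenvalues was made in \cite{Ko14}.

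\begin{lemma}\label{L:reduce}
Let $R=R(\Omega,\Gamma)$. Every measure $\mu$ on $\Gamma$ of mass at most $M$ satisfies $J(\Omega,\mu)\geq R+1/M$. If $R<\infty$, then $R$ is attained at a unique $u\in V(\Omega,\Gamma)$, we have $u\geq0$, and there is a probability measure $\rho$ on $\Gamma$ with
\begin{equation}\label{E:flux}
\int fv-\int_\Omega\nabla u\cdot\nabla v=\int v\,d\rho,\qquad v\in\D(\Omega).
\end{equation}
In this case $J(\Omega,\mu)=R+1/M$ if and only if $\mu=M\rho$.
\end{lemma}

We call $u$ the \emph{state} and $\rho$ the \emph{flux} of $(\Omega,\Gamma)$.

\begin{proof}
For the first claim, insert $v+1/M$ with $v\in\D_\Gamma(\Omega)$ in \eqref{E:J}. Now let $R<\infty$. Then $|\int fv|\leq R^{1/2}\|\nabla v\|_{L^2}$ on $V(\Omega,\Gamma)$. By Poincar\'e's inequality on $D_0$ and integration along vertical lines, $\|\nabla v\|_{L^2}$ is therefore an equivalent norm on this space. This gives a unique maximizer $u$, with $R=\int fu=\int_\Omega|\nabla u|^2$, and $u=|u|$ by uniqueness.

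For $0\leq v\in\D(\Omega)$ we test the equation for $u$ with $\min(v,ju)$ and obtain
$\int f\min(v,ju)\geq\int_{\{v<ju\}}\nabla u\cdot\nabla v$. Letting $j\to\infty$ shows that the left hand side of \eqref{E:flux} is a positive functional. It vanishes on $\D_\Gamma(\Omega)$ and equals one for $v=1$, which yields $\rho$. We can rewrite \eqref{E:flux} as
\begin{equation}\label{E:square}
2\int fv-\int_\Omega|\nabla v|^2=R-\int_\Omega|\nabla(v-u)|^2+2\int v\,d\rho .
\end{equation}
Since $2v-Mv^2\leq1/M$, it follows that $J(\Omega,M\rho)\leq R+1/M$. Finally, let $v_k\in\D_\Gamma(\Omega)$ converge to $u$. Inserting $v_k+1/M+tv$ in \eqref{E:J} gives
\[
J(\Omega,\mu)\geq R+\frac1M+2t\int v\,d(\rho-\mu/M)-O(t^2),
\]
so equality forces $\mu=M\rho$.
\end{proof}

For closed nonempty $\Gamma\subset\T$ let $\delta_\Gamma:=\dist(\cdot,\Gamma)$. Then $h_\Gamma:=L\delta_\Gamma^\alpha$ is the largest element of $\mathcal{H}$ that vanishes on $\Gamma$. Enlarging $\Omega$ does not increase $J$, so we obtain the following.

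\begin{corollary}\label{C:reduce}
Let $(h,\mu)$ be a minimizer of (A) or (B) and $\Gamma=\{h=0\}$. Then $h=h_\Gamma$ and $\mu=M\rho$. Among closed nonempty subsets of $\T$, the set $\Gamma$ minimizes $R(\Omega,\Gamma)-\Lambda\int h_\Gamma$, where $\Omega=\Omega_{h_\Gamma}$ in case (A) and $\Omega=D_0$ in case (B).
\end{corollary}

In what follows, positive constants $c,C$ may depend on the data and on the minimizer, but not on variable points, radii or intervals. We write $a\asymp b$ for $ca\leq b\leq Ca$.

\section{Redistribution of flux and a criterion for the dimensions}\label{S:tools}

For a signed measure $\tau$ on $\overline{D_0}$ of total mass zero we use the Hilbert norm
\[
\|\tau\|:=\sup\Big\{\int v\,d\tau:\ v\in\D(D_0),\ \|\nabla v\|_{L^2(D_0)}\leq1\Big\}.
\]
It controls the price of removing a part of $\Gamma$ and sending its flux elsewhere.

\begin{lemma}\label{L:remove}
Let $\Gamma'\subset\Gamma\subset\T$ be closed, and let $\Omega\subset\Omega'$ be admissible domains whose walls contain $\Gamma$ and $\Gamma'$, respectively. Let $\rho$ be the flux of $(\Omega,\Gamma)$, and let $\tau$ be a signed measure on $\Gamma$ of mass zero such that $\rho+\tau$ is carried by $\Gamma'$. Then
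\begin{equation}\label{E:remove}
R(\Omega',\Gamma')\leq R(\Omega,\Gamma)+\|\tau\|^2.
\end{equation}
If $\Gamma$ is optimal for (A) or (B), and $\Gamma'$ arises by removing $k$ disjoint balls $B(x_i,r)$ with $x_i\in\Gamma$ and $r\leq 1/2$, then
\begin{equation}\label{E:carve}
k\,r^{m+\alpha}\leq C\|\tau\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in\D_{\Gamma'}(\Omega')$, and let $v_j\in\D_\Gamma(\Omega)$ converge to $u$. Then $\int v\,d\rho=-\int(v-v_j)\,d\tau$, and so $\int v\,d\rho\leq\|\tau\|\,\|\nabla(v-u)\|_{L^2(\Omega)}$. Now \eqref{E:square} gives \eqref{E:remove}. On $B(x_i,r/3)$ we have $\delta_\Gamma\leq r/3$ and $\delta_{\Gamma'}\geq2r/3$. Hence $\int(h_{\Gamma'}-h_\Gamma)\geq ckr^{m+\alpha}$, and \eqref{E:carve} follows from Corollary \ref{C:reduce}.
\end{proof}

To estimate $\|\tau\|$ we use a local form of Wolff's inequality, cf.\ \cite[Section 4.5]{AH96}. For a measure $\nu\geq0$ on $\T$ let
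\[
\mathcal{W}_r\nu(x):=\int_0^r\nu(B(x,t))\,t^{-m}\,dt.
\]

\begin{lemma}\label{L:wolff}
Let $K\geq1$ and $Kr\leq1/4$. Let $\tau$ have mass zero and be carried by $B(x_0,Kr)$, and let $Q\subset\T$ be the cube of side $2Kr$ centered at $x_0$. Then
\[
\Big|\int v\,d\tau\Big|^2\leq C_K\int\mathcal{W}_r|\tau|\,d|\tau|\ \int_{Q\times(0,2Kr)}|\nabla v|^2,\qquad v\in\D(D_0).
\]
\end{lemma}

\begin{proof}
For a half-open dyadic subcube $P$ of $Q$ with side $\ell_P$, let $v_P$ be the mean of $v$ over $P\times(\ell_P/2,\ell_P)$, and let $P^*$ be its parent. By continuity of $v$ and telescoping,
\[
\int v\,d\tau=\sum_{P\neq Q}\tau(P)(v_P-v_{P^*}).
\]
Poincar\'e's inequality gives $|v_P-v_{P^*}|^2\leq C\ell_P^{1-m}\int_{P^*\times(\ell_P/2,2\ell_P)}|\nabla v|^2$, and these boxes have bounded overlap. By Cauchy--Schwarz it remains to bound $\sum_P\ell_P^{1-m}|\tau|(P)^2$. For $t>\sqrt m\,\ell$ we have $\sum_{\ell_P=\ell}|\tau|(P)^2\leq\int|\tau|(B(x,t))\,d|\tau|(x)$. This handles all generations with $2\sqrt m\,\ell\leq r$. The boundedly many coarser ones are controlled by the first of these, again by Cauchy--Schwarz.
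\end{proof}

Let $N(r)$ be the largest cardinality of an $r$-separated subset of $\Gamma$. The next lemma reduces our dimension statements to two estimates.

\begin{lemma}\label{L:dim}
Let $\rho$ be a probability measure on a closed set $\Gamma\subset\T$, let $h=h_\Gamma$ and $\kappa>0$. Suppose that for all small $r$ and every union $E$ of $k$ balls of radius $r$,
\begin{equation}\label{E:two}
N(r)\leq Cr^{-d}\qquad\text{and}\qquad\rho(E)\leq C(kr^d)^\kappa.
\end{equation}
Then $N(r)\asymp r^{-d}$ and $\dim_H\Gamma=d$, and $\rho$ vanishes on all Borel sets of Hausdorff dimension less than $d$. Moreover, for small $r$,
\begin{equation}\label{E:sausage}
|\{X\in\Omega_h:\dist(X,W_h)<r\}|\asymp|\{X:\dist(X,W_h)<r\}|\asymp r^\gamma .
\end{equation}
In particular, $W_h$ has Minkowski dimension $n-\gamma$.
\end{lemma}

\begin{proof}
Covering $\Gamma$ by $N(r)$ balls gives $N(r)\geq cr^{-d}$, and clearly $\dim_H\Gamma\leq d$. A set of dimension less than $s<d$ can, for every $j_0$, be covered using at most $2^{js}$ balls of each radius $2^{-j}$, $j\geq j_0$. Its measure is then at most $C\sum_{j\geq j_0}2^{-j(d-s)\kappa}$, and hence zero.

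Write $\delta=\delta_\Gamma$. We have $|\{\delta<r\}|\asymp N(r)r^m\asymp r^{1-\gamma}$. The vertical section of the $r$-neighborhood of $W_h$ over $x$ has length at most $2r+\operatorname{osc}_{B(x,r)}h\leq Cr(r+\delta(x))^{\alpha-1}$. Integrating over dyadic layers of $\delta$ and using $\alpha-\gamma=\gamma-1<0$, we obtain the upper bound in \eqref{E:sausage}.

For a large constant $K$ the set $\{r\leq\delta<Kr\}$ has measure at least $cr^{1-\gamma}$. Move a point $x$ of this set by $r/2$ towards a nearest point of $\Gamma$, and call the result $x'$. Then $h(x)-h(x')\geq cr^\alpha$. Every $(x,z)$ with $-h(x)<z<-h(x')$ lies in $\Omega_h$ and, by continuity of $h$, within $r/2$ of $W_h$. These points fill a volume of at least $cr^{1-\gamma+\alpha}=cr^\gamma$.
\end{proof}

\section{Optimal grooved walls in the plane}\label{S:A}

In this section $n=2$, so that $d=\gamma$ and $m+\alpha=2\gamma$.

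\begin{theorem}\label{T:A}
Let $n=2$, let $(h,\mu)$ be any minimizer of (A), and let $\Gamma=\{h=0\}$.
\begin{enumerate}
\item[(i)] The wall $W_h$ satisfies \eqref{E:sausage}. In particular, $\partial\Omega_h$ has Minkowski dimension $(3-\alpha)/2$.
\item[(ii)] The set $\Gamma=\supp\mu$ is a uniformly perfect Cantor set with $N(r)\asymp r^{-\gamma}$ and $\dim_H\Gamma=\gamma=(1+\alpha)/2$.
\item[(iii)] The measure $\mu$ vanishes on sets of Hausdorff dimension less than $\gamma$. There is some $\kappa>0$ such that $cr^\gamma\leq\mu(B(x,r))\leq Cr^\kappa$ for $x\in\Gamma$ and $0<r\leq1$.
\end{enumerate}
\end{theorem}

By (iii) the optimal measure satisfies upper and lower regularity conditions of the kind assumed in \cite{HRPT21b}, although we did not impose any.

The proof uses three lemmas. The components of $\T\setminus\Gamma$ are called \emph{gaps}. The first lemma does not use optimality. It shows that deep grooves do no harm to the usual potential theory. We rely on the following facts for planar operators $\operatorname{div}(A\nabla\cdot)$ with symmetric, measurable and uniformly elliptic $A$, \cite{HKM93,LSW63}. Harnack's inequality holds. For every $p>0$, a nonnegative subsolution is bounded on a disc by a constant times its $L^p$-mean over the doubled disc. Away from the boundary, the Green function of a disc is comparable to that of the Laplacian.

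\begin{lemma}\label{L:flatten}
Let $\Gamma\subset\T$ be closed, $\Omega=\Omega_{h_\Gamma}$ and $R(\Omega,\Gamma)<\infty$, with state $u$ and flux $\rho$. There is a homeomorphism $F:\overline\Omega\to\overline{D_0}$ that fixes $\Gamma\times[0,1]$ pointwise, satisfies $F(x,0)=(x,\delta_\Gamma(x)/2)$, and is such that the even extension $\tilde u$ of $u\circ F^{-1}$ solves
\[
\operatorname{div}(A\nabla\tilde u)=2\rho\quad\text{in }\T\times(-\tfrac12,\tfrac12)
\]
with a uniformly elliptic $A$. Let $U(x,r):=\operatorname{ess\,sup}_{\mathbb{B}((x,0),r)}\tilde u$. For all $x\in\T$ and $r\leq1/20$,
\begin{align}
U(x,2r)&\leq C\,\tilde u(x,r)\leq C\,U(x,r),\label{E:carleson}\\
\rho(B(x,r))+\mathcal{W}_r\rho(x)&\leq C\,U(x,r).\label{E:pot}
\end{align}
The constants, including those of ellipticity, depend only on $\alpha$ and $L$.
\end{lemma}

\begin{proof}
Consider a gap with center $x_0$ and length $2a$. At depth $y=-z$ the groove below it has half-width $a_1(y)=a-(y/L)^{1/\alpha}$, and the triangle $\{-\delta_\Gamma/2<z<0\}$ below it has half-width $a_2(y)=a-2y$. We have $|a_1'|\leq1/(\alpha L)$ and $|a_2'|=2$. The maps
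\[
S_i(x,y)=\Big(\frac{x-x_0}{a_i(y)},\ \int_0^y\frac{dt}{a_i(t)}\Big),\qquad
DS_i=\frac1{a_i}\begin{pmatrix}1&-(x-x_0)a_i'/a_i\\0&1\end{pmatrix},
\]
therefore take these two regions onto $(-1,1)\times(0,\infty)$ and are uniformly quasiconformal. The map $S_2^{-1}\circ S_1$ extends to the closures and is the identity on the gap. We use it on every groove, and we use the identity on $D_0$. The diameters of the grooves tend to zero with their widths, so this defines a homeomorphism of $\overline\Omega$ onto $\{-\delta_\Gamma/2\leq z\leq1\}$. We obtain $F$ by composing with the bi-Lipschitz map
\[
(x,z)\mapsto\big(x,\ z+\tfrac12\delta_\Gamma(x)\min\{1,(1-2z)_+\}\big).
\]
The map $F$ is locally bi-Lipschitz in $\Omega$, uniformly quasiconformal, and the identity for $z\geq1/2$. In the plane such a map changes Dirichlet integrals by a bounded factor. Testing \eqref{E:flux} with $\varphi\circ F$ for smooth $\varphi$ gives the equation, where $A=(DF\,DF^T/\det DF)\circ F^{-1}$ is extended by reflection.

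Harnack chains give $\tilde u(y,z)\leq C(r/|z|)^b\,\tilde u(x,r)$ on $\mathbb{B}((x,0),4r)$ for some $b>0$. The bound for subsolutions with $p=1/(2b)$ now yields \eqref{E:carleson}. (For harmonic functions an estimate of this type is due to Benedicks \cite{Be80}.)

Let $g$ solve $\operatorname{div}(A\nabla g)=0$ in $\mathbb{B}((x,0),4r)$ with the boundary values of $\tilde u$, and let $\mathcal{G}$ be the Green function of this disc. Then, almost everywhere,
\begin{equation}\label{E:riesz}
2\int\mathcal{G}(\cdot,y)\,d\rho(y)=g-\tilde u\leq U(x,4r).
\end{equation}
The Green function bound and Fatou's lemma give $\int_{B(x,r)}\log(4r/|x-y|)\,d\rho(y)\leq CU(x,r)$, which is \eqref{E:pot}.
\end{proof}

By \eqref{E:carleson}, the quantity $U(x,r)$ changes by a bounded factor if $r$ does, or if $x$ moves by $O(r)$. We use this without further mention.

From now on let $\Gamma$ be optimal for (A). Inequality \eqref{E:carve} with $\tau=0$ shows that $\supp\rho=\Gamma$, and \eqref{E:pot} shows that $\rho$ has no atoms. The next lemma is the main step. It compares $\Gamma$ with three competitors: we close a gap, we close it and reopen most of it, and we widen it.

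\begin{lemma}\label{L:gap}
Let $I$ be a gap of length $\ell\leq1/100$, and let $p$ be either of its endpoints. Then
\[
U(p,\ell)\leq C\ell^\gamma\qquad\text{and}\qquad\diam\big(\Gamma\cap B(p,\ell/2)\big)\geq c\ell .
\]
\end{lemma}

\begin{proof}
Write $I=(p_1,p_2)$ and $U=U(p_1,\ell)$, and let $\lambda$ be the uniform probability measure on the middle third $I_0$ of $I$. By Lemma \ref{L:flatten} and Harnack's inequality, $u\geq cU$ on $I_0$.

\emph{Closing the gap.} Let $\Gamma'=\Gamma\cup I$ and $\Omega'=\Omega_{h_{\Gamma'}}$, and let $u'$, $\rho'$, $R'$, $U'$ be the corresponding quantities. Extension by zero to the groove embeds $\D_{\Gamma'}(\Omega')$ in $\D_\Gamma(\Omega)$. Hence \eqref{E:square} and optimality give
\begin{equation}\label{E:G1}
G:=R-R'=\int_\Omega|\nabla(u-u')|^2\leq C\ell^{2\gamma}.
\end{equation}
Let $0\leq v_k\in\D_\Gamma(\Omega)$ converge to $u$. Since $\int\nabla u\cdot\nabla u'=\int fu'=R'$, identity \eqref{E:flux} for $u'$ gives $G=\lim_k\int v_k\,d\rho'$. On $I$ we have $d\rho'=\partial_zu'\,dx$, and $\partial_zu'\geq cU'/\ell$ on $I_0$ by \eqref{E:carleson}, Harnack's inequality and Hopf's lemma. The traces of $v_k$ converge in $L^2(\T)$, so
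\begin{equation}\label{E:G2}
G\geq c\,UU'.
\end{equation}

\emph{Reopening most of it.} Let $0<\eta<1/4$ and $I_\eta=(p_1+\eta\ell,p_2-\eta\ell)$, and set $\Gamma''=\Gamma'\setminus I_\eta$. Let $\tau$ take away $\rho'|_{I_\eta}$ and spread its mass uniformly over $[p_1,p_1+\eta\ell]$. By \eqref{E:pot} for $\Gamma'$, both the mass of $|\tau|$ and $\mathcal{W}_\ell|\tau|$ are at most $C_\eta U'$. Lemmas \ref{L:remove} and \ref{L:wolff} give $R(\Omega_{h_{\Gamma''}},\Gamma'')\leq R'+C_\eta(U')^2$. We also have $\int(h_\Gamma-h_{\Gamma''})\leq C\eta\ell^{2\gamma}$. Comparing $\Gamma$ with $\Gamma''$ yields
\begin{equation}\label{E:G3}
G\leq C_\eta(U')^2+C\eta\ell^{2\gamma},
\end{equation}
with $C$ independent of $\eta$.

\emph{Widening the gap.} For $i=1,2$ let $a_i=\rho(B(p_i,\ell/2))>0$, let $\nu_i=a_i^{-1}\rho|_{B(p_i,\ell/2)}$, and let $e_i=\|\nu_i-\lambda\|^2$. Lemma \ref{L:wolff} and \eqref{E:pot} give $a_ie_i\leq CU$. Next we test $\lambda-\nu_i$ with $v_k-v_k'$, where $v_k'\in\D_{\Gamma'}(\Omega')$ converges to $u'$. This gives $cU\leq\int u\,d\lambda\leq(e_iG)^{1/2}$.

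Choose $\{i,j\}=\{1,2\}$ with $e_i\geq e_j$. We remove $B(p_i,\ell/2)$ and apply \eqref{E:carve} with $\tau=a_i(\nu_j-\nu_i)$. The result is
\begin{equation}\label{E:G4}
\ell^{2\gamma}\leq Ca_i^2e_i\leq CU^2/e_i\leq CG .
\end{equation}

\emph{Conclusion.} By \eqref{E:G4} we can fix $\eta$ so small that the last term of \eqref{E:G3} is at most $G/2$. Then $G\leq C(U')^2$, and \eqref{E:G2} gives $U\leq CU'$. Using \eqref{E:G2} again, together with \eqref{E:G1}, we find $U^2\leq CG\leq C\ell^{2\gamma}$. This is the first claim.

Now \eqref{E:G4} shows that $e_1,e_2\leq C$. Suppose that $\nu_1$ or $\nu_2$ is carried by a ball of radius $s<\ell/3$ about its endpoint. Testing with the logarithmic cutoff between the radii $s$ and $\ell/3$ gives $\max(e_1,e_2)\geq c\log(\ell/(3s))$. Hence $s\geq c\ell$.
\end{proof}

\begin{lemma}\label{L:reg}
The set $\Gamma$ is uniformly perfect. There is some $\kappa\in(0,1)$ such that for $x\in\Gamma$, small $r$ and $0<s\leq r$,
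\begin{equation}\label{E:reg}
U(x,s)\leq C(s/r)^\kappa\,U(x,r)\qquad\text{and}\qquad\rho(B(x,r))\asymp U(x,r)\geq cr^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $c_0<1/2$, and suppose that $\Gamma$ misses $\{c_0r\leq|y-x|\leq r\}$. Then $Z=\Gamma\cap B(x,c_0r)$ lies between gaps of length at least $r/2$. Let $\ell$ be the smaller of their lengths, and let $p\in Z$ be the corresponding endpoint. We have $\Gamma\cap B(p,\ell/2)\subset Z$ and $\diam Z\leq4c_0\ell$. For small $c_0$, Lemma \ref{L:gap} therefore forces $\ell>1/100$. This leaves finitely many possible sets $Z$. None of them is a single point, because $\rho$ has full support and no atoms. So the situation cannot occur for small $r$, which means that $\Gamma$ is uniformly perfect.

By \cite{Po79}, the logarithmic capacity of $\Gamma\cap\overline{B(x,r)}$ is then at least $cr$. Under this condition, a solution that vanishes on $\Gamma$ in the Sobolev sense decays at a uniform power rate at the points of $\Gamma$, by Maz'ya's boundary estimate, \cite[Chapter 6]{HKM93}. This is the first inequality in \eqref{E:reg}.

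The function $g$ in \eqref{E:riesz} satisfies $g\geq\tilde u$, so $g\geq cU(x,r)$ on $\mathbb{B}((x,0),r)$ by \eqref{E:carleson} and Harnack's inequality. For a small fixed $\varepsilon$ it follows that $g-\tilde u\geq\frac c2U(x,r)$ on $\mathbb{B}((x,0),\varepsilon r)$. Averaging the identity in \eqref{E:riesz} over this disc gives $U(x,r)\leq C\rho(B(x,4r))$. Together with \eqref{E:carleson} and \eqref{E:pot} this shows that $\rho(B(x,r))\asymp U(x,r)$.

Finally, choose $y\in\Gamma$ with $t=|x-y|\in[c_0r,r]$. The balls $B(x,t/2)$ and $B(y,t/2)$ have comparable flux. We remove the first and add its mass to the second, proportionally to $\rho$. The resulting $\tau$ satisfies $|\tau|\leq C\rho$. Hence \eqref{E:carve}, Lemma \ref{L:wolff} and \eqref{E:pot} give $r^{2\gamma}\leq CU(x,r)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
Since $\mu=M\rho$, Lemma \ref{L:reg} gives the estimates in (iii) and the bound $N(r)\leq Cr^{-\gamma}$. In particular, at most $C\ell^{-\gamma}$ gaps are longer than $\ell$. By Lemma \ref{L:dim} it remains to prove the second estimate in \eqref{E:two}. For this it suffices to show that
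\begin{equation}\label{E:goal}
\sum_{x\in\mathcal{X}}\rho(B(x,r))\leq C\varepsilon^\kappa
\end{equation}
for every $r$-separated set $\mathcal{X}\subset\Gamma$ with $\varepsilon:=r^\gamma\,\#\mathcal{X}\leq1$.

Lemmas \ref{L:gap} and \ref{L:reg} give $u(y,0)\leq C|I|^{\gamma-\kappa}\delta_\Gamma(y)^\kappa$ on each gap $I$; the finitely many long gaps only affect the constant. In $\T\times(0,1/4)$ the function $u$ is harmonic, and it is continuous up to the boundary. For $x\in\Gamma$ we therefore obtain from Lemma \ref{L:flatten} and comparison with the Poisson integral that
\[
\rho(B(x,r))\leq Cu(x,r)\leq Cr+C\int_\T\frac{r\,u(y,0)}{(r+|x-y|)^2}\,dy.
\]
Gaps of length at most $r$ contribute at most $Cr^\gamma$ in total. For $y\in I$ we have $|x-y|\geq\dist(x,I)+\delta_\Gamma(y)$. Hence a gap with $\ell<|I|\leq2\ell$ contributes at most
\begin{equation}\label{E:contr}
Cr\ell^{\gamma-1}\,\phi\Big(\frac{r+\dist(x,I)}{\ell}\Big),\qquad\phi(t):=\min(t^{\kappa-1},t^{-2}).
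\end{equation}

Fix $\ell=2^jr$ with $j\geq0$, and let $\theta=\varepsilon2^{-j(1-\gamma)}=r\ell^{\gamma-1}\#\mathcal{X}$. We sum \eqref{E:contr} over $x\in\mathcal{X}$ and all gaps of this size. First consider the pairs with $r+\dist(x,I)\leq\theta\ell$. For fixed $I$, their values of $\phi$ add up to at most
\[
2\sum_{1\leq i\leq\theta\ell/r}(ir/\ell)^{\kappa-1}\leq C(\ell/r)\theta^\kappa .
\]
There are at most $C\ell^{-\gamma}$ gaps, so these pairs contribute at most $C\theta^\kappa$. For the other pairs we fix $x$. The gaps are disjoint and longer than $\ell$, so the values of $\phi$ add up to at most $C\theta^{\kappa-1}$. These pairs also contribute at most $C\theta^\kappa$. Summing over $j$ proves \eqref{E:goal}.
\end{proof}

\section{Optimal contact in arbitrary dimension}\label{S:B}

\begin{theorem}\label{T:B}
Let $n\geq2$, let $(h,\mu)$ be any minimizer of (B), and let $\Gamma=\{h=0\}$.
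\begin{enumerate}
\item[(i)] The wall $W_h$ satisfies \eqref{E:sausage} and has Minkowski dimension $n-1+(1-\alpha)/2$.
\item[(ii)] The set $\Gamma=\supp\mu$ satisfies $N(r)\asymp r^{-d}$ and $\dim_H\Gamma=d=n-1-(1-\alpha)/2$.
\item[(iii)] The measure $\mu$ vanishes on sets of Hausdorff dimension less than $d$.
\end{enumerate}
\end{theorem}

For $n\geq3$ the complement of $\Gamma$ need not split into small components, so we argue with averages. Let $r_j=2^{-j}$ and
\[
A_j:=N(r_j)\,r_j^d,\qquad P(t):=\int\rho(B(x,t))\,d\rho(x).
\]

\begin{lemma}\label{L:pair}
For all $j\geq0$ we have
\[
P(r_j)\leq Cr_j^d\sum_{l=0}^j(j-l+1)\,2^{-(1-\gamma)(j-l)}A_l .
\]
\end{lemma}

\begin{proof}
If $\rho'$ is a probability measure on a closed set $\Gamma'$, then $R(D_0,\Gamma')\leq\|f-\rho'\|^2$. By \eqref{E:flux}, equality holds for $\Gamma$ and $\rho$. Let $\psi$ be the Neumann potential in $D_0$ of $f$ minus the Lebesgue measure on $\T$. It is smooth near $\T$. Expanding the norm and using Fourier series, we find
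\[
\|f-\rho'\|^2=\text{const}-2\int\psi\,d\rho'+\sum_{\xi\in\mathbb{Z}^m\setminus\{0\}}\frac{|\widehat{\rho'}(\xi)|^2}{2\pi|\xi|\tanh(2\pi|\xi|)}.
\]
Let $\chi$ be a smooth probability density supported in the unit ball. Then $|\hat\chi|\leq1$ and $\sup_{|\xi|\geq1}|\hat\chi(\xi)|<1$. For $r\leq1$ take $\Gamma'=\{\delta_\Gamma\leq r\}$ and $\rho'=\rho*r^{-m}\chi(\cdot/r)$. The term with $\psi$ changes by $O(r)$, and $h_\Gamma-h_{\Gamma'}\leq Cr(r+\delta_\Gamma)^{\alpha-1}$. Optimality gives
\[
\sum_{|\xi|\geq1/r}\frac{|\hat\rho(\xi)|^2}{|\xi|}\leq Cr\int_\T(r+\delta_\Gamma)^{\alpha-1}dx.
\]
Since $|\{\delta_\Gamma<r_l\}|\leq CA_lr_l^{1-\gamma}$, the choice $r=r_i$ yields
\[
\sum_{2^i\leq|\xi|<2^{i+1}}|\hat\rho(\xi)|^2\leq C\sum_{l\leq i}A_lr_l^{\gamma-1}.
\]
The indicator of the unit ball has a Schwartz majorant whose Fourier transform is supported in the unit ball. Scaling and periodizing it gives $P(t)\leq Ct^m\sum_{|\xi|\leq1/t}|\hat\rho(\xi)|^2$. Now sum over $i\leq j$; the term $\xi=0$ is covered because $A_0\geq1$.
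\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
As before, \eqref{E:carve} with $\tau=0$ gives $\supp\rho=\Gamma$. We claim that $(A_j)_j$ is bounded. It suffices to bound $A_k$ for large $k$ such that $A_k=\max_{l\leq k}A_l$. Let $r=r_k$. For $l>k$ we have $N(r_l)\leq C2^{m(l-k)}N(r)$, that is, $A_l\leq C2^{(1-\gamma)(l-k)}A_k$. Lemma \ref{L:pair} therefore gives $P(t)\leq CA_kt^d(r/t)^{1-\gamma}$ for $t\leq r$. Consequently
\begin{equation}\label{E:fine}
\int_0^{\theta r}P(t)\,t^{-m}\,dt\leq C\theta^\alpha A_kr^\gamma,\qquad0<\theta<1.
\end{equation}

Fix a power $K$ of two with $K^d\geq2$, and take an $r$-separated subset of $\Gamma$ with $N(r)$ points. By the choice of $k$ we have $N(Kr)\leq N(r)/2$. So at least half of the points have another one within distance $Kr$. Each point has boundedly many such neighbors, and we can select at least $cN(r)$ disjoint pairs $(x_i,y_i)$ of neighbors. We order each pair so that
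\[
a_i:=\rho(B(x_i,r/2))\leq b_i:=\rho(B(y_i,r/2)).
\]
Since $\sum_ia_i\leq1$, we may keep half of the pairs and assume that $a_i\leq C/N(r)$.

We remove the balls $B(x_i,r/2)$ and use $\tau=\sum_i\tau_i$, where
\[
\tau_i=\frac{a_i}{b_i}\,\rho|_{B(y_i,r/2)}-\rho|_{B(x_i,r/2)}.
\]
Then $\sum_i|\tau_i|\leq\rho$, and $|\tau_i|$ has mass $2a_i$. The boxes that Lemma \ref{L:wolff} assigns to the $\tau_i$ have bounded overlap. Splitting the integral defining $\mathcal{W}_r$ at $t=\theta r$, we get
\[
\|\tau\|^2\leq C\sum_i\int\mathcal{W}_r|\tau_i|\,d|\tau_i|\leq C\int_0^{\theta r}P(t)\,t^{-m}dt+C_\theta\, r^{1-m}\sum_ia_i^2.
\]
Here $r^{1-m}\sum_ia_i^2\leq Cr^\gamma/A_k$. Since $N(r)r^{m+\alpha}=A_kr^\gamma$, the estimates \eqref{E:carve} and \eqref{E:fine} give
\[
A_k\leq C\theta^\alpha A_k+C_\theta/A_k,
\]
with $C$ independent of $\theta$. Choosing $\theta$ small proves the claim.

Lemma \ref{L:pair} now gives $P(t)\leq Ct^d$. Split a union $E$ of $k$ balls of radius $r$ into $k$ disjoint sets, each contained in one of the balls. By Cauchy--Schwarz, $\rho(E)^2\leq kP(2r)\leq Ckr^d$. So \eqref{E:two} holds with $\kappa=1/2$, and Lemma \ref{L:dim} applies.
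\end{proof}

\section{Fully absorbing walls}\label{S:C}

\begin{theorem}\label{T:C}
Let $n\geq2$, and let $(h,\mu)$ be any minimizer of (C). Then $h$ is not Lipschitz on any nonempty open subset of $\T$. If $n=2$, every nondegenerate subarc of $W_h$ has infinite length.
\end{theorem}

By Lemma \ref{L:reduce}, the function $h$ minimizes $R(\Omega_h,W_h)-\Lambda\int h$ over $\mathcal{H}$. We extend states by zero below their walls. They are then subharmonic for $z<1/2$. If $h'\geq h$ or $h'\leq h$, and $u'$ and $R'$ belong to $h'$, then \eqref{E:square} gives
\begin{equation}\label{E:mono}
|R'-R|=\int|\nabla(u'-u)|^2,
\end{equation}
and the larger domain has the larger value.

\begin{lemma}\label{L:nogood}
There is no point $X_0=(x_0,-h(x_0))$ such that $h$ is differentiable at $x_0$ and $u(X_0+te_n)\asymp t$ as $t\downarrow0$.
\end{lemma}

\begin{proof}
Suppose there is such a point. Constants may now depend on it. Let $S(r)=\sup_{\mathbb{B}(X_0,r)}u$ and $\varepsilon>0$. For small $r$, the part of the wall in $\mathbb{B}(X_0,4r)$ lies within $\varepsilon r$ of the tangent plane. By Harnack's inequality, $u\leq C_\varepsilon r$ at all points of $\mathbb{B}(X_0,2r)$ farther than $2\varepsilon r$ from this plane. The sub-mean value property gives $S(r)\leq C_\varepsilon r+C\varepsilon S(2r)$. Choosing $\varepsilon$ small and iterating, we obtain $S(r)\leq Cr$.

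There cannot be two points $y_\pm\neq x_0$ with $h(y_\pm)=h(x_0)\pm L|y_\pm-x_0|^\alpha$. Indeed, $t\mapsto t^\alpha$ is strictly subadditive, so $y_+$ and $y_-$ would violate the H\"older condition. Moreover, $y_-$ cannot exist if $h(x_0)=0$, and $y_+$ cannot exist if $h(x_0)=H$. By differentiability at $x_0$ and compactness, one of the following two cases therefore occurs, with some $0<L'<L$.

\emph{Case 1: $h(x_0)<H$ and $h(x)\geq h(x_0)-L'|x-x_0|^\alpha$ for all $x$.} We dig a narrow pit. For small $r$ let
\[
h'=\max\big(h,\ h(x_0)+(L-L')r^\alpha-L|\cdot-x_0|^\alpha\big)\in\mathcal{H}.
\]
Then $h'=h$ outside $B(x_0,r)$, and $\int(h'-h)\geq cr^{m+\alpha}$. The part of $W_h$ over $B(x_0,r)$ lies in $\mathbb{B}(X_0,Kr)$ for some constant $K\geq2$. Let $\zeta$ be a standard cutoff that equals one there and is supported in $\mathbb{B}^*=\mathbb{B}(X_0,2Kr)$, and let $w=u'-u$. Then $(1-\zeta)w|_{\Omega_h}\in V(\Omega_h,W_h)$, and hence
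\[
\int\nabla u\cdot\nabla((1-\zeta)w)=\int fw=\int\nabla u'\cdot\nabla w.
\]
This means that $\int|\nabla w|^2=-\int\nabla u\cdot\nabla(\zeta w)$. Since $w$ vanishes on a fixed proportion of $\mathbb{B}^*$, Poincar\'e's inequality gives $\|\nabla(\zeta w)\|_{L^2}\leq C\|\nabla w\|_{L^2}$. By \eqref{E:mono} and Caccioppoli's inequality,
\[
R'-R\leq C\int_{\mathbb{B}^*}|\nabla u|^2\leq Cr^{m+1}=o(r^{m+\alpha}).
\]
This contradicts optimality.

\emph{Case 2: $h(x_0)>0$ and $h(x)\leq h(x_0)+L'|x-x_0|^\alpha$ for all $x$.} We erect a thin fin. For small $s$ let $\Sigma\subset\T$ be a flat $(m-1)$-dimensional disc of radius $s$ centered at $x_0$; for $n=2$ this means $\Sigma=\{x_0\}$. Let
\[
h'=\min\big(h,\ h(x_0)-s+L\dist(\cdot,\Sigma)^\alpha\big)\in\mathcal{H}.
\]
If $h'(x)<h(x)$, then $(L-L')|x-x_0|^\alpha<s+Ls^\alpha$, and so $|x-x_0|\leq Cs$. Differentiability then gives $|h(x)-h(x_0)|\leq Cs$. It follows that $\dist(x,\Sigma)\leq Cs^{1/\alpha}$ and $h(x)-h'(x)\leq Cs$. Therefore
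\[
\int(h-h')\leq Cs^{m+1/\alpha}=o(s^n).
\]
Consider the vertical plate $\Pi=(\Sigma\cap B(x_0,cs))\times[-h(x_0)+s/2,\,-h(x_0)+s]$ with a small $c$. On $\Pi$ the trace of $u'$ vanishes, while $u\geq cs$ by Harnack's inequality. Also, $u-u'$ vanishes on a fixed proportion of $\mathbb{B}(X_0,2s)$. The trace and Poincar\'e inequalities give
\[
R-R'=\int|\nabla(u-u')|^2\geq\frac cs\int_\Pi u^2\geq cs^n,
\]
which again contradicts optimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
Suppose that $h$ is Lipschitz on a ball. Near the corresponding piece of the wall, $u$ is positive and harmonic, and it vanishes continuously on that piece. Let $\omega$ be the harmonic measure of an adjacent Lipschitz subdomain. Locally we have $u(X+te_n)\asymp t^{2-n}\omega(\mathbb{B}(X,t))$ by \cite{CFMS81}, and $\omega$ is mutually absolutely continuous with surface measure by \cite{Da77}. Thus almost every point of the piece contradicts Lemma \ref{L:nogood}.

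Now let $n=2$, and suppose that the arc over an interval $[a,b]$ is rectifiable. Let $\Phi$ map the unit disc conformally onto the Jordan domain $\{a<x<b,\ -h(x)<z<1/4\}$. By the theorem of F.\ and M.\ Riesz, \cite[Section 6.3]{Po92}, the map $\Phi$ has a finite nonzero angular derivative almost everywhere on the circle, and it maps null sets of the circle to sets of zero length. So we can find $x_0\in(a,b)$ where $h$ is differentiable and where $X_0=\Phi(\xi)$ for such a boundary point $\xi$.

The points $X_t=\Phi((1-t)\xi)$ satisfy $|X_t-X_0|\asymp\dist(X_t,W_h)\asymp t$ by Koebe's theorem. The function $u\circ\Phi$ is positive and harmonic and vanishes continuously on an arc around $\xi$, so $u(X_t)\asymp t$. The wall has a non-vertical tangent at $X_0$, and Harnack's inequality gives $u(X_0+te_2)\asymp t$. This contradicts Lemma \ref{L:nogood}.
\end{proof}

\begin{remark}\label{R:scope}\mbox{}
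\begin{enumerate}
\item[(i)] The walls in Theorems \ref{T:A} and \ref{T:B} are locally Lipschitz off $\Gamma$, so their Hausdorff dimension is $n-1$. It is the Minkowski dimension that the boundary volumes of \cite[Definition 7.1]{HRPT21b} restrict. By \eqref{E:sausage}, an optimal wall carries no finite measure $\nu$ with $\nu(\mathbb{B}(X,r))\geq cr^s$ for all $X\in W_h$ and $r\leq 1$ if $s<n-\gamma$.
\item[(ii)] Our arguments use $\alpha<1$. They do not decide whether minimizers within a class of $(\varepsilon,\infty)$-domains with fixed $\varepsilon$ can be forced to be fractal.
\item[(iii)] We do not determine the dimensions in problem (A) for $n\geq3$. There the grooves can communicate with each other, and filling a part of them need not lower the energy.
\end{enumerate}
\end{remark}

\begin{thebibliography}{MNORP21}

\bibitem[AH96]{AH96} D.R. Adams and L.I. Hedberg. \emph{Function Spaces and Potential Theory}. Springer, 1996.

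\bibitem[AC81]{AC81} H.W. Alt and L.A. Caffarelli. Existence and regularity for a minimum problem with free boundary. \emph{J. Reine Angew. Math.}, 325:105--144, 1981.

\bibitem[Ben80]{Be80} M. Benedicks. Positive harmonic functions vanishing on the boundary of certain domains in $\mathbb{R}^n$. \emph{Ark. Mat.}, 18:53--72, 1980.

\bibitem[CFMS81]{CFMS81} L. Caffarelli, E. Fabes, S. Mortola, and S. Salsa. Boundary behavior of nonnegative solutions of elliptic operators in divergence form. \emph{Indiana Univ. Math. J.}, 30:621--640, 1981.

\bibitem[CRS10]{CRS10} L. Caffarelli, J.-M. Roquejoffre, and Y. Sire. Variational problems with free boundaries for the fractional Laplacian. \emph{J. Eur. Math. Soc.}, 12:1151--1179, 2010.

\bibitem[CRP23]{CRP23} G. Claret and A. Rozanova-Pierrat. Existence of optimal shapes for heat diffusions across irregular interfaces. arXiv:2312.01705, 2023.

\bibitem[Dah77]{Da77} B.E.J. Dahlberg. Estimates of harmonic measure. \emph{Arch. Rational Mech. Anal.}, 65:275--288, 1977.

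\bibitem[DGR23]{DGR23} G. De Philippis, M. Goldman, and B. Ruffini. From energy bounds to dimensional estimates in a branched transport model for type-I superconductors. arXiv:2304.12715, 2023.

\bibitem[DZ11]{DZ11} M.C. Delfour and J.-P. Zol\'esio. \emph{Shapes and Geometries}. SIAM, second edition, 2011.

\bibitem[FAFS07]{FAFS07} S. F\'elix, M. Asch, M. Filoche, and B. Sapoval. Localization and increased damping in irregular acoustic cavities. \emph{J. Sound Vib.}, 299:965--976, 2007.

\bibitem[HKM93]{HKM93} J. Heinonen, T. Kilpel\"ainen, and O. Martio. \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}. Oxford University Press, 1993.

\bibitem[HRPT21a]{HRPT21a} M. Hinz, A. Rozanova-Pierrat, and A. Teplyaev. Non-Lipschitz uniform domain shape optimization in linear acoustics. \emph{SIAM J. Control Optim.}, 59:1007--1032, 2021.

\bibitem[HRPT21b]{HRPT21b} M. Hinz, A. Rozanova-Pierrat, and A. Teplyaev. Boundary value problems on non-Lipschitz uniform domains: Stability, compactness and the existence of optimal shapes. arXiv:2111.01280, 2021.

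\bibitem[Kov14]{Ko14} H. Kova\v{r}\'ik. On the lowest eigenvalue of Laplace operators with mixed boundary conditions. \emph{J. Geom. Anal.}, 24:1509--1525, 2014.

\bibitem[LSW63]{LSW63} W. Littman, G. Stampacchia, and H.F. Weinberger. Regular points for elliptic equations with discontinuous coefficients. \emph{Ann. Scuola Norm. Sup. Pisa (3)}, 17:43--77, 1963.

\bibitem[MNORP21]{MNORP21} F. Magoul\`es, T.P.K. Nguyen, P. Omn\`es, and A. Rozanova-Pierrat. Optimal absorption of acoustic waves by a boundary. \emph{SIAM J. Control Optim.}, 59:561--583, 2021.

\bibitem[PSX19]{PSX19} P. Pegon, F. Santambrogio, and Q. Xia. A fractal shape optimization problem in branched transport. \emph{J. Math. Pures Appl.}, 123:244--269, 2019.

\bibitem[Pom79]{Po79} Ch. Pommerenke. Uniformly perfect sets and the Poincar\'e metric. \emph{Arch. Math.}, 32:192--199, 1979.

\bibitem[Pom92]{Po92} Ch. Pommerenke. \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992.

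\bibitem[PTZ15]{PTZ15} Y. Privat, E. Tr\'elat, and E. Zuazua. Complexity and regularity of maximal energy domains for the wave equation with fixed initial data. \emph{Discrete Contin. Dyn. Syst.}, 35:6133--6153, 2015.

\end{thebibliography}
\end{document}
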